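\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\begin{frontmatter}
\title{Exact Return Laws for a Stochastic Multiplicative Market}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We derive the return distribution of the asynchronous generalized
Lotka-Volterra market for a large number $N$ of agents and a wealth exponent
$1<\alpha_w<2$, without assuming that the wealths are independent. At a fixed
time interval the centre is L\'{e}vy stable, and one formula describes the
tail from the edge of the centre through the cut-off. The asymptotic exponent
of returns is $\alpha_w$. The local tail exponent rises above $2$ in a
crossover whose probability is of order $N^{1-\alpha_w}$. At long intervals the
logarithm of the index converges to an explicit L\'{e}vy process, with an
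exponential tail of rate $\alpha_w$. We also obtain the finite-size correction
to the growth rate, with its amplitude, and prove that volatility correlations
survive as $N\to\infty$ and decay as $T^{-3/2}e^{-\omega T}$, with an explicit
rate $\omega$.

\noindent PACS: 05.40.-a; 05.40.Fb; 89.65.Gh
\end{abstract}
\begin{keyword}
Multiplicative processes; L\'{e}vy laws; Finite-size effects; Volatility
correlations.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Random multiplicative growth is one of the oldest explanations of power laws in
economics and population dynamics. When $N$ capitals $w_i$ are multiplied by
random factors and each also receives a small part of the total
$W=\sum_iw_i$, they acquire a Pareto tail
\begin{equation}
P(w)\sim w^{-1-\alpha_w}.
\end{equation}
This property of individual wealth is well understood
\cite{Kesten,Goldie,Solomon96,BM,Malcai}, and the theory has recently been
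extended to agents with unequal growth rates \cite{Bernard}.

Much less is known about $W$ itself, which plays the role of a market index
with returns
\begin{equation}
r(\tau)=\ln W(\tau)-\ln W(0).
\end{equation}
Real returns have a tail $P(r)\sim r^{-1-\alpha}$ with $\alpha>2$, and their
squares are correlated over long times \cite{empirical}. Huang and Solomon
\cite{HS} simulated the generalized Lotka-Volterra (GLV) model with
$\alpha_w\approx1.5$ and reported both features (see also
\cite{Biham,Louzoun}):
\begin{itemize}
\item an effective exponent $\alpha\approx2.7$, $2.3$ and $2$ for $N=500$,
$5000$ and $10^5$, followed by a cut-off;
\item volatility correlations with a slow, roughly exponential decay.
\end{itemize}
They attributed these features to correlations between the relative wealths.

The closest analytical results neglect such correlations. For independent
Pareto sizes, the aggregate return is stable, with width $N^{1/\alpha_w-1}$
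\cite{granular}, and the mean of $\sum_i(w_i/W)^2$ is of order
$N^{1-\alpha_w}$ \cite{Moran}. For a synchronous model of the same type,
Velasco, L\'{o}pez and Paz\'{o} \cite{Velasco} predicted a correction of order
$N^{1-\alpha_w}$ to the growth rate. They too assumed independent components,
and noted that this is not fully justified.

Here we treat the interacting system, and prove limit formulas for the wealth
shares (Sec.~\ref{s3}), the returns at fixed and at long intervals
(Secs.~\ref{s4} and \ref{s5}), and the volatility correlations
(Sec.~\ref{s6}). The independence assumption turns out to give the right
powers of $N$, but the wrong cut-off and the wrong amplitude for the growth
correction.

\section{The model and its basic estimates}
\label{s2}

At each step of the GLV model \cite{Solomon96,HS}, one uniformly chosen agent
is updated by
\begin{equation}
w_i\to\lambda w_i+aW/N .
\label{model}
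\end{equation}
Here $a>0$, and the factors $\lambda$ are independent, with a density
$\Pi(\lambda)$ supported in a compact subset of $(0,\infty)$. Put
\begin{equation}
\kappa=\E\lambda-1+a,\qquad \phi(q)=\E\lambda^q-1-\kappa q .
\end{equation}
The function $\phi$ is convex, with $\phi(0)=0$ and $\phi(1)=-a$. We assume
that its second zero $\mu$ lies in $(1,2)$. This zero is the wealth exponent,
$\mu=\alpha_w$, and $\phi<0$ on $(0,\mu)$.

The shares $x_i=w_i/W$ form a Feller chain on a compact simplex, so they have
a stationary law. Results 1--5 hold for any such law, as $N\to\infty$ with $a$
and $\Pi$ fixed. Time $t$ is counted in sweeps of $N$ steps, and the detrended
return is
\[
r_t=r(\tau)-\kappa\tau/N,\qquad \tau=\lfloor tN\rfloor .
\]

In the proofs each agent has an independent unit-rate Poisson clock $\cN_i$ on
the real line, whose rings carry the factors $\lambda$. Observed at successive
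rings, this system is exactly the chain (\ref{model}), and it has the same
stationary laws. We write $\tilde\cN_i$ for the compensated clock.

\emph{Single-agent quantities.} For one clock, let $g(s,t)$ be
$e^{-\kappa(t-s)}$ times the product of the factors in $(s,t]$. Then
$\E g(s,t)^q=e^{(t-s)\phi(q)}$. Define
\begin{align}
y(t)&=a\int_{-\infty}^tg(s,t)\,d\cN(s), &
D_t&=g(0,t)-1+a\int_0^tg(0,s)\,ds,\nonumber\\
A&=a\int_0^\infty g(0,s)\,ds, &
B&=1+a\int_{-\infty}^0\frac{ds}{g^*(s,0)} .
\label{defs}
\end{align}
Here $g^*$ is built like $g$, from an independent clock with the tilted
intensity $\lambda^\mu\Pi(\lambda)\,d\lambda\,ds$. On an interval $(s,t]$ this
tilt has likelihood ratio $g(s,t)^\mu$. We have $\E y=\E A=1$ and
$\E B=1+a/|\phi(\mu-1)|$.

The process $y$ is the relative wealth of an agent in an infinite market. The
martingale $D_t=\int_0^t(\lambda-1)g\,d\tilde\cN$ is the gain produced by one
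unit of capital, including what the other agents receive because of it. It has
moments of all orders.

We use the Kesten-Goldie theorem \cite{Kesten,Goldie} in the following form.
Let $X$ have the law of $GX+Q$, with $(G,Q)\ge0$ independent of $X$. Suppose
that $G$ and $Q\not\equiv0$ have all moments, $\E G^\mu=1$, and $\ln G$ is
non-arithmetic. Then $v^\mu\PP(X>v)$ tends to the positive constant
$\E[(GX+Q)^\mu-(GX)^\mu]/(\mu\E G^\mu\ln G)$. Both $y$ and $A$ satisfy such an
equation with $G=g(0,h)$. Letting $h\to0$ in the constant gives
$\PP(y>v)\sim cv^{-\mu}$ and $\PP(A>v)\sim c_Av^{-\mu}$, where
\begin{equation}
c=\frac{\E[(\lambda y+a)^\mu-(\lambda y)^\mu]}{\mu\phi'(\mu)},\qquad
c_A=\frac{a\,\E A^{\mu-1}}{\phi'(\mu)} .
\label{goldie}
\end{equation}
We also use Breiman's lemma \cite{Breiman}: if $G$ is independent of $y$ and
has all moments, then $\PP(Gy>v)\sim c\,\E G_+^\mu\,v^{-\mu}$.

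\emph{Moment bounds.} Throughout, $p\in(1,\mu)$ is taken as close to $\mu$ as
needed, $L=\ln^2N$, and $C$ denotes constants independent of $N$. We write
$X\preceq Y$ if $X\le C_\delta N^\delta Y$ for every $\delta>0$. A probability
is \emph{tiny} if it is smaller than every power of $1/N$. Integrands are
evaluated just before a ring.

Normalize the wealths at a reference time, for now $0$, by setting
$u_i(t)=Ne^{-\kappa t}w_i(t)/W(0)$ and $M=N^{-1}\sum_iu_i$. Then
\begin{align}
dM&=\frac1N\sum_i[(\lambda-1)u_i+aM]\,d\tilde\cN_i,\label{dM}\\
dy_i+a(y_i-1)\,dt&=[(\lambda-1)y_i+a]\,d\tilde\cN_i .\label{dy}
\end{align}
Since $p\le2$, the Burkholder-Davis-Gundy inequality gives
\begin{equation}
\E\sup_{t'\le t}\Big|\sum_i\int_0^{t'}f_i\,d\tilde\cN_i\Big|^p
\le C\sum_i\int_0^t\E|f_i|^p\,ds
\label{BDG}
\end{equation}
for predictable $f_i$. Likewise $\E|\sum_kd_k|^p\le C\sum_k\E|d_k|^p$ for
martingale differences $d_k$.

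Suppose next that $\dot v=-\kappa v$ between the rings of a clock, and
$v\to\lambda v+F$ at its rings. We have
$|\lambda v+F|^p\le(1+\epsilon)|\lambda v|^p+C_\epsilon|F|^p$. With
$\gamma=|\phi(p)|/2$ and $\epsilon$ small, it follows that
\begin{equation}
\frac{d}{dt}\E|v|^p\le-\gamma\,\E|v|^p+C\,\E|F|^p .
\label{contract}
\end{equation}
This applies to $u_i$ with $F=aM$, to $y_i$ with $F=a$, and to $u_i-y_i$ with
$F=a(M-1)$.

Let $S=\sum_ix_i^p$ and start from any given state. Put
$U(t)=\E\sum_i(u_i/N)^p$ and $m(t)=\E\sup_{s\le t}|M(s)-1|^p$. By
(\ref{contract}) and (\ref{BDG}),
\[
U\le e^{-\gamma t}S(0)+CN^{1-p}(1+m),\qquad
m\le C\int_0^t[U+N^{1-p}(1+m)]\,ds .
\]
For $t\le N^{p-1}$, Gronwall's lemma then gives
\begin{equation}
m(t)\le C[S(0)\min(t,1)+tN^{1-p}],\quad
U(t)\le e^{-\gamma t}S(0)+CN^{1-p}.
\label{mom}
\end{equation}

Finally, any concentration of wealth dissolves within time $L$:
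\begin{equation}
\E S(L)\preceq N^{1-p}\quad\text{uniformly in the initial state.}
\label{forget}
\end{equation}
In particular $\E S\preceq N^{1-p}$ in the stationary state.

To prove (\ref{forget}), note that a ring of clock $i$ multiplies $M$ by
$1+\eta_i$, where $\eta_i=(\lambda-1)x_i+a/N$. This factor is bounded away
from $0$ and $\infty$, and $\sum_i(x_i+1/N)=2$. For each real $k$ the drift of
$M^k$ is therefore at most $C_kM^k$. Doob's inequality with large negative $k$
shows that $\underline M=\inf_{[0,1]}M$ is below $N^{-\delta}$ only with tiny
probability.

Except with tiny probability, at least $N/2$ agents are updated in $(0,1]$.
Each of them has $u_i(1)\ge ae^{-|\kappa|}\underline M$. The dynamics is linear
with nonnegative coefficients, so
$M(L)\ge\frac12ae^{-|\kappa|}\underline M\,M'(L)$. Here $M'$ is the normalized
total of a system started at time $1$, with equal wealth on these agents and
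none elsewhere. By (\ref{mom}), $\PP(M'(L)<1/2)\le CLN^{1-p}$. Hence
$\PP(M(L)<N^{-2\delta})\preceq N^{1-p}$. Since $S\le1$,
\[
\E S(L)\le\PP(M(L)<N^{-2\delta})+N^{2p\delta}U(L),
\]
and (\ref{forget}) follows because $\delta$ is arbitrary.

\section{Power law and cut-off of the wealth shares}
\label{s3}

Let $K=\{i:x_i>x\}$, $n(x)=\E|K|$ and $\pi_N(x)=N^{1-\mu}x^{-\mu}$.

\medskip\noindent\textbf{Result 1.} {\em We have $n(x)\le C\pi_N(x)$ for all
$x>0$. For any sequence $x=x_N\le1$ with $Nx\to\infty$,
\begin{equation}
n(x)=cN^{1-\mu}\,\E\big(1/x-B\big)_+^\mu+o(\pi_N(x)).
\label{shares}
\end{equation}
If $\pi_N(x)\to0$, then also $\E[|K|;|K|\ge2]=o(\pi_N(x))$.}
\medskip

Independent wealths would give (\ref{shares}) with $B=1$. The excess $B-1$ is
the wealth that the others have received because of a rich agent during its
rise, relative to its present capital. We denote by $\rho$ the limit measure,
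with $\rho((x,1])=c\,\E(1/x-B)_+^\mu$. The proof has three steps.

\emph{Comparison with independent agents.} Start the stationary system at time
$-2L$, normalize there, and observe it at time $0$. Let $e_i=u_i-y_i$, where
$y_i$ is built from clock $i$. By (\ref{mom}) and (\ref{forget}),
$\E\sup_{[-2L,0]}|M-1|^p\preceq N^{1-p}$. The factor $e^{-\gamma L}$ is smaller
than any power of $1/N$, so (\ref{contract}) gives
\begin{equation}
\E|e_i(s)|^p\preceq N^{1-p},\qquad -L\le s\le0 .
\label{ei}
\end{equation}
Subtract the average of (\ref{dy}) from (\ref{dM}) and integrate over
$[-L,0]$. This gives
\begin{equation}
M(0)=M^*+\frac1N\sum_iY_i+\mathcal E,\qquad
\E|\mathcal E|^p\preceq N^{2-2p},
\label{lin}
\end{equation}
where
\begin{gather*}
M^*=M(-L)-\frac1N\sum_i(y_i(-L)-1),\\
Y_i=V_i-1-aL,\qquad V_i=y_i(0)+a\int_{-L}^0y_i\,ds,\\
\mathcal E=\frac1N\sum_i\int_{-L}^0[(\lambda-1)e_i+a(M-1)]\,d\tilde\cN_i .
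\end{gather*}
The bound on $\mathcal E$ follows from (\ref{BDG}) and (\ref{ei}). It is the
key estimate, because $N^{2-2p}\ll N^{1-\mu}$ for $p$ close to $\mu$. The
comparison thus remains valid on the rare events that form the tail.

\emph{Exceptional events.} Fix $\epsilon<1/8$ and put
\begin{gather*}
\Omega_1=\{|M^*-1|>\epsilon\},\qquad\Omega_2=\{|\mathcal E|>\epsilon\},\\
\Omega_3=\Big\{\min_i\sum_{j\ne i}Y_j<-\epsilon N\Big\},\qquad
\Omega=\Omega_1\cup\Omega_2\cup\Omega_3,\\
K'=\{i:y_i(0)>Nx/4\},\qquad K''=\{i:|e_i(0)|>\epsilon Nx\}.
\end{gather*}
The event $\Omega_1$ is determined at time $-L$, and
$\PP(\Omega_1)\preceq N^{1-p}$. Also $\PP(\Omega_2)\preceq N^{2-2p}$. The $Y_j$
are independent and centred, with $Y_j\ge-1-aL$ and $\E|Y_j|^p\le CL^p$. Since
$e^{-v}-1+v\le C|v|^p$ for $v\ge-1$, we get
$\E\exp(-N^{-1/p}Y_j)\le1+CL^p/N$. Chernoff's bound then shows that
$\PP(\Omega_3)$ is tiny.

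The following quantities are $o(\pi_N(x))$, uniformly in $x\le1$.
\begin{itemize}
\item $\E|K''|$, which is $\preceq x^{-p}N^{2-2p}$ by (\ref{ei}).
\item $\E[|K|;\Omega]$, which obeys the same bound. Indeed
$|K|\le x^{-p}S(0)$. On $\Omega_1$ apply (\ref{forget}) from time $-L$, and on
$\Omega_2\cup\Omega_3$ use $S\le1$.
\item $\E[|K'|;\Omega]$. On $\Omega_1$ use
$|K'|\le C(Nx)^{-p}\sum_iy_i(0)^p$ and apply (\ref{contract}) from time $-L$.
On $\Omega_2\cup\Omega_3$ use H\"older's inequality with a large exponent $k$.
The binomial variable $|K'|$ has $L^k$ norm at most $C_k(1+\pi_N(x))$, and
$\pi_N(x)\ge N^{1-\mu}$.
\end{itemize}
Outside $\Omega$, and for $i\notin K''$, Eq.~(\ref{lin}) shows that $x_i>x$
implies $y_i(0)-xV_i>(1-5\epsilon)Nx$. Conversely,
$y_i(0)-xV_i>(1+5\epsilon)Nx$ implies $x_i>x$, provided that
$\sum_{j\ne i}Y_j\le\epsilon N$. This last event is independent of clock $i$,
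and its probability tends to $1$. Therefore
\begin{equation}
\begin{split}
n(x)&\le N\,\PP\big(y(0)-xV>(1-5\epsilon)Nx\big)+o(\pi_N(x)),\\
n(x)&\ge N\,\PP\big(y(0)-xV>(1+5\epsilon)Nx\big)-o(\pi_N(x)).
\end{split}
\label{sandwich}
\end{equation}
The first line gives $n\le C\pi_N$. Outside $\Omega$ we have
$K\subset K'\cup K''$, and hence
$|K|\mathbf 1_{|K|\ge2}\le|K'|(|K'|-1)+2|K''|$. The mean of the right side is
at most $C\pi_N(x)^2+o(\pi_N(x))$. This proves the last claim of Result 1.

\emph{The past of one rich agent.} Passing to a subsequence, let $x\to x_0$.
Put $v=(1\pm5\epsilon)Nx$. Write $y(0)=g(-s,0)y(-s)+y'$, where $y'\le y(0)$ and
the pair $(g,y')$ is independent of $y(-s)$. If $y(0)>v$, one of the two terms
exceeds $v/2$. Using $\E[y;y>v]\le Cv^{1-\mu}$, we find
\[
\E[y(-s);y(0)>v]\le Cv^{-\mu}+Cv^{1-\mu}e^{s\phi(\mu-1)} .
\]
By Markov's inequality, the part $V'=a\int_{-L}^{-s_0}y\,ds$ of $V$ satisfies
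\[
\PP(xV'>\delta v,\ y(0)>v)\le
C_\delta v^{-\mu}\big(L/N+e^{s_0\phi(\mu-1)}\big).
\]
Since $\phi(\mu-1)<0$, we may drop $V'$ if we afterwards let $s_0\to\infty$.

For fixed $s_0$, up to a variable with all moments bounded,
\[
y(0)-x(V-V')=y(-s_0)\,g(-s_0,0)\,(1-xB_{s_0}),
\]
where $B_{s_0}=1+a\int_{-s_0}^0ds/g(s,0)$. By Breiman's lemma and monotonicity
in $x$, this exceeds $v$ with probability
$cv^{-\mu}\{\E[g(-s_0,0)^\mu(1-x_0B_{s_0})_+^\mu]+o(1)\}$. The weight $g^\mu$ is
the tilt defining $g^*$, as in the theory of tail processes \cite{Basrak}. The
expectation therefore tends to $\E(1-x_0B)_+^\mu$ as $s_0\to\infty$. Inserting
this in (\ref{sandwich}) and letting $\epsilon\to0$ proves (\ref{shares}).

\section{Power law and cut-off of the returns}
\label{s4}

We now consider the regime simulated in \cite{HS}, a fixed number $t>0$ of
sweeps.

\medskip\noindent\textbf{Result 2.} {\em The variable $N^{1-1/\mu}r_t$
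converges to the centred $\mu$-stable law whose two tails are asymptotic to
$c\,\E(\pm D_t)_+^\mu z^{-\mu}$. For every bounded sequence
$z=z_N\gg N^{1/\mu-1}$,
\begin{equation}
\PP\big(\pm(e^{r_t}-1)>z\big)
=cN^{1-\mu}\,\E\Big(\frac{\pm D_t}{z}-B\Big)_+^\mu+o(\pi_N(z)),
\label{tail}
\end{equation}
where $D_t$ and $B$ are independent.}
\medskip

To prove this, normalize at time $0$ and put $v_i=u_i-Nx_ig_i(0,\cdot)$, with
$x_i=x_i(0)$. By (\ref{dM}),
\[
M(t)-1=\sum_ix_iD_{i,t}+\mathcal R,\qquad
\mathcal R=\frac1N\sum_i\int_0^t[(\lambda-1)v_i+aM]\,d\tilde\cN_i .
\]
The $D_{i,t}$ are independent of each other and of the shares. The drift bound
of Sec.~\ref{s2} gives $\E M(s)^2\le e^{Cs}$. Also $v_i(0)=0$ and
$\frac{d}{ds}\E v_i^2\le C\,\E(v_i^2+M^2)$. Thus $\E\mathcal R^2\le C/N$, and
$\PP(|\mathcal R|>\delta z)=o(\pi_N(z))$ whenever $Nz\to\infty$.

For the centre, Sec.~\ref{s3} shows that $Nx_i$ equals $y_i(0)+e_i(0)$, up to a
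common factor tending to $1$ in probability. By (\ref{ei}),
$\E|N^{-1/\mu}\sum_ie_iD_{i,t}|^p\preceq N^{2-p-p/\mu}\to0$. The products
$y_iD_{i,t}$ are independent and centred, with tails given by Breiman's lemma.
The stable limit theorem then gives the stated limit for
$N^{1-1/\mu}(M(t)-1)$.

For the tail, we show that a single agent is responsible. Call a share large
if it exceeds $\epsilon z$. The bound $n\le C\pi_N$ gives
\[
\E\sum_ix_i^2\mathbf 1_{x_i\le\epsilon z}\le C\epsilon^{2-\mu}z^2\pi_N(z).
\]
By Chebyshev's inequality, the small shares contribute more than $\delta z$ in
absolute value with probability at most
$C\delta^{-2}\epsilon^{2-\mu}\pi_N(z)$. Their contribution to
$\sum_i\PP(x_iD_{i,t}>z/2)$ is at most $C\epsilon^{2-\mu}\pi_N(z)$. States with
two or more large shares contribute $o(\pi_N(z))$, by Result 1.

Up to these errors, $\PP(M(t)-1>z)$ lies between the values at
$z'=(1\pm2\delta)z$ of
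\[
\sum_i\PP(x_iD_{i,t}>z')=\E[n(z'/D_t);D_t>0].
\]
We have $n(z'/D_t)\le CD_t^\mu\pi_N(z)$, so dominated convergence allows us to
insert (\ref{shares}). Letting $\epsilon\to0$ and then $\delta\to0$ proves
(\ref{tail}) with $M(t)$ in place of $e^{r_t}$. The negative tail is treated in
the same way.

It remains to return to discrete time. If $t_\tau$ is the time of the $\tau$-th
ring, then
\begin{equation}
r_t=\ln M(t_\tau)+\kappa(t_\tau-\tau/N).
\label{clock}
\end{equation}
Take $h=N^{-1/2+\delta}\ll N^{1/\mu-1}$. Then $|t_\tau-t|\le h$ except with tiny
probability. By (\ref{mom}) and (\ref{forget}), the relative change of $M$ on
$[t-h,t+h]$ exceeds $\epsilon z$ with probability
$\preceq hN^{1-p}z^{-p}$, which is $o(\pi_N(z))$. This holds for
$z=N^{1/\mu-1}$ as well, and completes the proof.

Equation (\ref{tail}) determines the exponent of returns. On a log-log plot,
the limiting positive tail has slope $-\alpha(z)$, where
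\begin{equation}
\alpha(z)=\mu+\mu z\,
\frac{\E[B(D_t-zB)_+^{\mu-1}]}{\E(D_t-zB)_+^\mu}.
\label{alpha}
\end{equation}
This function is continuous, exceeds $\mu$, and tends to $\mu$ as $z\to0$. Thus
\emph{the exponent equals $\alpha_w$ throughout the scaling range}
$N^{1/\mu-1}\ll z\ll1$.

The function $\alpha(z)$ is also unbounded. Otherwise the limiting tail would
be bounded below by a power of $z$, which is impossible because $D_t$ has all
moments. Hence $\alpha(z)$ passes through $2$, $3$ and every larger value. It
does so at returns independent of $N$, whose probability is of order
$N^{1-\mu}$. The same conclusions hold for the negative tail.

\section{Long time intervals: Exponential tail and growth rate}
\label{s5}

At long intervals the details of the model enter only through $\mu$ and the
positive constant
\begin{equation}
\Lambda=\mu^2\,\Gamma(-\mu)\,a\,c\,\E A^{\mu-1}.
\label{Lambda}
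\end{equation}
Let $Z_s$ be the centred stable process with
$\E e^{-\theta Z_s}=e^{s\Lambda\theta^\mu}$ for $\theta\ge0$. Its jumps are
positive, with intensity $\nu(dz)=\Lambda z^{-1-\mu}dz/\Gamma(-\mu)$.

\medskip\noindent\textbf{Result 3.} {\em If $N^\beta\le t\ll N^{\mu-1}$ for
some $\beta>0$, then $r_t/(tN^{1-\mu})^{1/\mu}$ converges in law to $Z_1$. For
$t=sN^{\mu-1}$, the finite-dimensional laws of $r_t$ converge to those of the
L\'{e}vy process $R_s$ with
\begin{equation}
\E e^{qR_s}=\exp\Big[s\Lambda\,\frac{\Gamma(\mu-q)}{\Gamma(-q)}\Big],
\qquad q<\mu .
\label{levy}
\end{equation}}

The jumps of $R$ have density $\Lambda e^r(e^r-1)^{-1-\mu}/\Gamma(-\mu)$ for
$r>0$, so $R$ belongs to the Lamperti-stable class \cite{Lamperti}. This is the
exact form of the truncation of the L\'{e}vy law in this regime. Chernoff's
bound with $q\uparrow\mu$, and a single jump for the lower bound, give
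$\ln\PP(R_s>r)\sim-\mu r$. The variance of $R_s$ is finite, so $R_s$ becomes
Gaussian for large $s$. The picture of cumulants set by rare excursions is
familiar from noisy fronts \cite{BDMM}.

\emph{Reduction to independent blocks.} Put $b=(tN^{1-\mu})^{1/\mu}$ in the
first case. In the second put $b=1$ and take any $\beta\in(0,\mu-1)$. Cut time
into blocks of length $h=N^\eta$, with $0<\eta<\min(\beta,(\mu-1)/2)$. Choose
$p$ so that $2\eta<p-1$ and $\mu-p<\min(\eta,\beta-\eta)$.

In each block, normalize at its start, taken as time $0$, and restart every
$y_i$ from the value $1$. Equations (\ref{contract})--(\ref{forget}) give
$m(h)\preceq hN^{1-p}$ and
\[
\sum_i\E|(u_i-y_i)(s)/N|^p\preceq e^{-\gamma s}N^{1-p}+hN^{2-2p}.
\]
Let $A_i$ be fresh independent copies of $A$, and set
\[
Q_i=y_i(h)A_i-1+a\int_0^h(y_i-1)\,ds .
\]
We subtract (\ref{dy}) from (\ref{dM}) as before. The centred terms
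$y_i(h)(A_i-1)/N$ contribute $O(N^{1-p})$ to the $p$-th moment. Hence
\[
\E\Big|M(h)-1-\frac1N\sum_iQ_i\Big|^p\preceq N^{1-p}+h^2N^{2-2p}
\preceq N^{1-p}.
\]
Block $k$ thus multiplies $M$ by $1+\xi_k+d_k$. The $\xi_k=N^{-1}\sum_iQ_i$ are
independent and identically distributed, and the $d_k$ are martingale
differences. Summing over the $\lfloor t/h\rfloor$ blocks gives
$\sum_k\E|d_k/b|^p\preceq N^{\mu-p}/h\to0$. So $\sum_kd_k/b$ and
$\sum_k(d_k/b)^2$ tend to $0$ in probability.

An incomplete block is negligible, because
$m(h)/b^p\preceq N^{\mu-p}h/t\to0$. So is the change of clock (\ref{clock}),
since $t_\tau-\tau/N$ is of order $\sqrt{t/N}=o(b)$.

\emph{The law of one block.} We use the Laplace transform
$f(v)=\E e^{-vA}=1-v+\chi(v)$ as an approximate eigenfunction. This follows an
idea of Guivarc'h and Le Page for sums along one Kesten sequence \cite{GLP}.
The tail of $A$ gives $\chi'(v)\sim\mu^2\Gamma(-\mu)c_Av^{\mu-1}$ as $v\to0$,
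and $0\le\chi'(v)\le Cv^{\mu-1}$ for all $v$. Splitting off an infinitesimal
initial interval from $A$ gives
\[
-\kappa vf'(v)+\E f(\lambda v)-f(v)=avf(v).
\]
Apply the generator of $y$ to $f(\vartheta y)$ and subtract
$a\vartheta(y-1)f(\vartheta y)$. By the last identity, what remains is
\[
\Delta_\vartheta(y)=
\E_\lambda[\chi(\vartheta(\lambda y+a))-\chi(\vartheta\lambda y)]
-a\vartheta[1-f(\vartheta y)] .
\]
Dynkin's formula now reads
\[
e^{-\vartheta}\,\E e^{-\vartheta Q}=f(\vartheta)+\int_0^h
\E\Big[\Delta_\vartheta(y(s))\,e^{-a\vartheta\int_0^s(y-1)}\Big]ds .
\]

We have $|\Delta_\vartheta|\le C\vartheta^\mu(1+y^{\mu-1})$. As
$\vartheta\to0$, locally uniformly in $y$,
\[
\vartheta^{-\mu}\Delta_\vartheta(y)\to
\mu\Gamma(-\mu)c_A\,\E_\lambda[(\lambda y+a)^\mu-(\lambda y)^\mu].
\]
By (\ref{goldie}), the stationary mean of this limit is $\Lambda$. The law of
$y(s)$ tends to the stationary one, and $\E y(s)=1$ gives uniform
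integrability. If $\vartheta h\to0$, the exponential factor is bounded and
tends to $1$ in probability, uniformly in $s\le h$. Finally,
$e^\vartheta f(\vartheta)=1+O(\vartheta^\mu)$. For $h\to\infty$ and
$\vartheta h\to0$ we conclude that
\begin{equation}
\E e^{-\vartheta Q}=1+h\vartheta^\mu(\Lambda+o(1)).
\label{block}
\end{equation}

\emph{Summing the blocks.} Take $\vartheta=\theta/(Nb)$, for which
$\vartheta h\to0$, and raise (\ref{block}) to the power $N\lfloor t/h\rfloor$.
The Laplace transform of $\sum_k\xi_k/b$ tends to that of $Z_1$ in the first
case and of $Z_s$ in the second, for all $\theta\ge0$. This implies convergence
in law \cite{MRS}.

By the convergence criteria for triangular arrays \cite{Kallenberg}, the points
$\xi_k/b$ converge, jointly with their sum, to the jumps of $Z$. Those of size
below $\delta$ contribute $O(\delta^{2-\mu})$ in mean to $\sum_k(\xi_k/b)^2$. In
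particular this sum is tight, and all $\xi_k$ exceed $-1/4$ with probability
tending to $1$.

Write $\ell(z)=\ln(1+z)-z$, so that $|\ell'(z)|\le2|z|$ for $z\ge-1/2$. The
Cauchy-Schwarz inequality gives, in probability,
\[
r_t=\sum_k\xi_k+\sum_k\ell(\xi_k)+o(b).
\]
If $b\to0$, the second sum is of order $b^2$, which proves the first claim. If
$b=1$, the limit is $R_s=Z_s+\sum_{u\le s}\ell(\Delta Z_u)$. Disjoint intervals
use independent $\xi_k$, which gives the joint convergence. The exponent of $R$
is the beta integral
\[
\int[(1+z)^q-1-qz]\,\nu(dz)=\Lambda\,\Gamma(\mu-q)/\Gamma(-q),
\]
and Result 3 is proved.

The same constant gives the growth rate per sweep, $\kappa_N=N\,\E\,r(1)$.

\medskip\noindent\textbf{Result 4.} {\em As $N\to\infty$,
\begin{equation}
\kappa_N=\kappa-\Gamma(\mu)\Lambda N^{1-\mu}(1+o(1)).
\label{growth}
\end{equation}}

This agrees with the mean of (\ref{levy}), but convergence of means needs its
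own proof. We have $\kappa_N-\kappa=\sum_i\E\ell(\eta_i)$, and dropping $a/N$
from $\eta_i$ costs $O(1/N)$. The derivative of $\E\ell((\lambda-1)x)$ is
$O(x)$. Integration by parts, Result 1 and dominated convergence therefore give
\[
N^{\mu-1}(\kappa_N-\kappa)\to\int\E\ell((\lambda-1)x)\,\rho(dx).
\]
The measure $\rho$ is the image of $c\mu v^{-1-\mu}dv$ under $x=v/(1+vB)$,
averaged over $B$. For this $x$,
\[
\ell((\lambda-1)x)=\ell(v(B+\lambda-1))-\ell(vB)-(\lambda-1)v\,\ell'(vB).
\]
We also have
$\int_0^\infty\ell(vB)v^{-1-\mu}dv=-\Gamma(\mu)\Gamma(-\mu)B^\mu$. The limit is
thus $-c\mu\Gamma(\mu)\Gamma(-\mu)\,\E J(B)$, where
\[
J(B)=\E_\lambda[(B+\lambda-1)^\mu-B^\mu-\mu(\lambda-1)B^{\mu-1}]
\]
is bounded and continuous for $B\ge1$.

It remains to show that $\E J(B)=\mu a\E A^{\mu-1}$. The martingale $1+D_t$ has
jumps $(\lambda-1)g$, with $g=g(0,t)$. Hence
$\frac{d}{dt}\E(1+D_t)^\mu=\E[g^\mu J((1+D_t)/g)]$, which tends to $\E J(B)$ by
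the tilt. For $A_t=a\int_0^tg(0,s)ds$ we write
$A_t^\mu=\mu a\int_0^tg(0,s)(A_t-A_s)^{\mu-1}ds$. Since $\phi(\mu)=0$, this
gives $\E A_t^\mu=\mu a\int_0^t\E A_s^{\mu-1}ds$. The difference
$1+D_t-A_t=g(0,t)$ has $L^\mu$ norm $1$. By Minkowski's inequality the two
moments therefore grow with the same slope, which proves (\ref{growth}).

\section{Properties of the volatility correlations}
\label{s6}

Let $\mathrm{Corr}_N(T)$ be the correlation coefficient of the squared returns
over the sweeps $[0,t]$ and $[T,T+t]$, with $t>0$ fixed and $T\ge t$. This is
the quantity measured in \cite{HS}.

\medskip\noindent\textbf{Result 5.} {\em As $N\to\infty$,
$\mathrm{Corr}_N(T)$ tends to
\begin{equation}
\mathrm{Corr}(T)=
\frac{\int\rho(dx)\,\E\big[\ln^2(1+xD_t)\,
\ln^2\frac{1+xD_{T+t}}{1+xD_T}\big]}
{\int\rho(dx)\,\E\ln^4(1+xD_t)}>0 .
\label{corr}
\end{equation}
There are positive constants $C_1,C_2$ such that, for large $T$,
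\begin{equation}
C_1\le T^{3/2}e^{\omega T}\,\mathrm{Corr}(T)\le C_2,\qquad
\omega=-\min_{0<q<\mu}\phi(q).
\label{decay}
\end{equation}}

For fixed $z$, the argument of Sec.~\ref{s4} applies to the vector of returns
at several fixed times $t_j$. It gives
\[
N^{\mu-1}\,\E F\big((e^{r_{t_j}}-1)_j\big)\to
\int\rho(dx)\,\E F\big((xD_{t_j})_j\big)
\]
for bounded Lipschitz $F$ vanishing near the origin.

To pass to moments, let $H=\sum_ix_i^2\in[1/N,1]$. Result 1 gives
$\E H\le CN^{1-\mu}$. One step of the detrended return has conditional mean
$O(H/N)$, and conditional absolute moments $O(H/N)$ of every order $k\ge2$.
Rosenthal's martingale inequality then gives $\E|r_t|^k\le C_kN^{1-\mu}$ for
$k\ge2$. The cases $k=2$ and $k=6$ control the contributions of very small and
very large returns to the fourth moments. The term
$(\E r_t^2)^2=O(N^{2-2\mu})$ is negligible. This proves (\ref{corr}).

For the decay, consider the share $X_s=xg(0,s)/(1+xD_s)$ of the rich agent. The
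second logarithm in (\ref{corr}) is $\ln(1+X_TD'_t)$, where $D'_t$ is an
independent copy of $D_t$. Given $X_T$, its mean square lies between two
constant multiples of $X_T^2$, because $1+D_t\ge g(0,t)$ has all negative
moments. Moreover,
\[
\frac1{X_T}=1+a\int_t^T\frac{ds}{g(s,T)}+\frac{1/X_t-1}{g(t,T)} .
\]
Put $u=T-t$ and $I_u=a\int_0^uds/g(0,s)$. Reversing time on $[t,T]$ gives
\[
X_t^2\,\E\big(1+I_u+1/g(0,u)\big)^{-2}\le
\E[X_T^2\mid\text{past up to }t]\le\E(1+I_u)^{-2}.
\]
We have $1+I_{u+1}\ge\min(1,I_1')\,(1+I_u+1/g(0,u))$, where $I_1'$ is an
independent copy of $I_1$ and $\E I_1^{-2}<\infty$. The expectation on the left
is therefore at least a constant times $\E(1+I_{u+1})^{-2}$.

We now use a theorem of Palau, Pardo and Smadi \cite{PPS}. Let $\ln g$ be a
non-arithmetic L\'{e}vy process whose Laplace exponent $\phi$ is finite
everywhere, with $\phi'(0)<0<\phi'(2)$. Then
$u^{3/2}e^{-u\min\phi}\,\E(1+I_u)^{-2}$ tends to a positive constant. These
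conditions hold here, and (\ref{decay}) follows.

\section{Discussion and conclusions}

The formulas become elementary when $\lambda$ has a narrow range, as in
\cite{HS}. Take $\lambda=1+\sigma\zeta$, with $\zeta$ bounded, centred and of
unit variance. After $N\to\infty$, let $\sigma\to0$ with $a/\sigma^2$ fixed.
Then $\mu\to1+2a/\sigma^2$ and $\phi(q)\simeq\sigma^2q(q-\mu)/2$.

On the time scale $\sigma^{-2}$, both $\ln g$ and $-\ln g^*$ tend to Brownian
motion with drift $-\mu/2$. The remote parts of the integrals (\ref{defs}) are
uniformly small in mean. By Dufresne's identity \cite{Dufresne}, $y$, $A$ and
$B-1$ therefore all tend in law to $(\mu-1)/G_\mu$, where $G_\mu$ is a gamma
variable of shape $\mu$. For $y$ this is the known wealth law \cite{BM}. Using
$\E G_\mu^{1-\mu}=1/\Gamma(\mu)$ and $\E(1-v/G_\mu)_+^{\mu-1}=e^{-v}$, we obtain
\begin{gather}
\rho(dx)\simeq\frac{(\mu-1)^\mu}{\Gamma(\mu)}\,
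\frac{(1-x)^{\mu-1}}{x^{1+\mu}}\,
\exp\Big[-\frac{(\mu-1)x}{1-x}\Big]dx,\label{rho}\\
\Lambda\simeq a\,\frac{\mu\,\Gamma(-\mu)(\mu-1)^{2\mu-1}}{\Gamma(\mu)^2},
\qquad\omega\simeq\frac{\mu^2\sigma^2}{8}.
\end{gather}
At $\mu=3/2$ the growth rate is simply $\kappa_N\simeq\kappa-a/\sqrt N$. For
the parameters of \cite{HS}, namely $a=0.0002$ and $\sigma^2=0.05^2/3$, the
formulas give $\mu\approx1.48$ and a volatility time $1/\omega$ of about
$4400$ sweeps.

The exponential factor in (\ref{rho}) is absent for independent wealths. It
multiplies the growth correction by $(\mu-1)^{\mu-1}/\Gamma(\mu)$. Also,
$\E B\to2$ in this limit, so the dependence between wealths doubles the initial
rise of $\alpha(z)$ in (\ref{alpha}). In this precise sense the coupling
steepens the tail, as Huang and Solomon proposed.

The coupling does not, however, create a new scaling exponent. The range on
which $\alpha=\alpha_w$ can be seen widens only as $N^{1-1/\mu}$. At $\mu=3/2$
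this factor is about $8$ for $N=500$ and $46$ for $N=10^5$. A fit at these
sizes mixes the cut-off with the shoulder of the stable law, which can itself
be steeper than its asymptote \cite{Weron}. This is consistent with the slow
decrease of the fitted exponents in \cite{HS}. Our results are asymptotic in
$N$ and do not predict those fitted numbers.

In summary, the returns of the GLV market follow (\ref{tail}) at fixed
intervals, a totally skewed stable law at intermediate ones, and the process
(\ref{levy}) on the scale of $N^{\alpha_w-1}$ sweeps. Volatility clustering
persists at infinite $N$, with the decay (\ref{decay}). A true scaling exponent
$\alpha>2$, or a power-law decay of the volatility correlations, requires a
further ingredient, such as order matching \cite{Richmond} or volatility
feedback \cite{Louzoun}.

\end{document}
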